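\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\bx{\Box^{+}}
\newcommand\dm{\Diamond^{+}}
\newcommand\two{\mathbf2}
\newcommand\tup[1]{\langle#1\rangle}
\newcommand\NP{\mathrm{NP}}
\newcommand\PSPACE{\mathrm{PSPACE}}
\newcommand\NEXP{\mathrm{NEXP}}
\newcommand\coNEXP{\mathrm{coNEXP}}
\newcommand\SigE{\Sigma^{\exp}_2}
\DeclareMathOperator\val{val}
\DeclareMathOperator\poly{poly}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cl}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{The complexity of rules with parameters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek determined the complexity of unifiability and admissibility with parameters in every
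cluster-extensible (clx) modal logic. We give a short, self-contained proof of his classification. It covers
arbitrarily many parameters, boundedly many parameters, parameter-free admissibility, and derivability.

The upper bounds for admissibility follow from one criterion about families of sets of subformulas, which we
prove by writing down a unifier. The lower bounds for $\SigE$, $\NEXP$ and $\coNEXP$ are all instances of one
formula. In particular, $\NEXP$-hardness with a single parameter requires no gadget more complicated than a pair
of chains.
\end{abstract}

\section{Introduction}

Admissibility of rules with parameters is decidable in the basic transitive modal logics by the work of
Rybakov~\cite{ryb}. Je\v r\'abek~\cite{I} developed its structure theory for \emph{cluster-extensible (clx)}
logics, among which are $\mathbf{K4}$, $\mathbf{S4}$, $\mathbf{GL}$, $\mathbf{S4.3}$ and $\mathbf{S5}$.
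In~\cite{II}, he showed that the complexity of the problem in such a logic is determined by its branching and by
whether its clusters have bounded size. The purpose of this paper is to give a simpler proof of that
classification.

The upper bounds in~\cite{II} start from a description of admissibility by pseudoextensible models
\cite[Thm.~5.24]{I}, which is reached through projective formulas, projective approximations and extension
rules. Logics of branching~$0$ use a further theory of logics of bounded depth, and the parameter-free linear
case is imported from~\cite{adm}. The exponential lower bounds consist of five reductions from third-order
sentences whose hardness comes from descriptive complexity. The one-parameter reduction involves a system of
antichains of doubly exponential growth.

We use none of these results. For the upper bounds, we record of a model only its \emph{trace}, the set of
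relevant formulas true throughout it. A rule is inadmissible exactly when a suitable family of traces is closed
under adding a new root cluster, and all the algorithms can be read off from this condition.

For the lower bounds, two observations do the work. First, the three exponential classes can be treated by a
single kind of sentence, in which the outer existential function is queried only once. One modal formula then
serves for all five reductions. Second, with one parameter we can measure two independent heights of a point, and
the pairs of heights with a fixed sum form an antichain as large as we need.

Several ideas are borrowed. Lemma~\ref{lem:unifier} is a special case of Ghilardi's characterization of
projective formulas~\cite{ghi}, in the parametric form of \cite[\S3]{I}; see also van der Giessen~\cite{vdg}. Our
direct proof uses his method of iterating L\"owenheim substitutions to decrease a rank. Traces, and the
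recursions in Lemma~\ref{lem:refute} and Theorem~\ref{thm:linear}, are streamlined from \cite[\S\S3--4]{II}. From
\cite[\S5]{II} and~\cite{adm} we take the coding of data in clusters, the axiom that equal addresses carry equal
values, the formulas counting alternations of a parameter, and the marking of final clusters by variables.
Simulating many atoms by small submodels is a familiar device~\cite{hal}. The hardness proof in
Section~\ref{sec:der} is a variant of Ladner's~\cite{lad}.

The paper~\cite{II} also has results beyond the classification: upper bounds for logics of bounded depth and
width, lower bounds for logics that are not clx, and refinements such as $\NEXP$-hardness with one variable. We do
not reprove those.

\subsection{Overview of results}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
&&&\multicolumn{3}{c|}{inadmissibility; number of parameters:}\\
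branching&cluster size&nonderivability&none&$O(1)$&arbitrary\\
\hline\hline
$0$&bounded&$\NP$&$\NP$&$\NP$&$\Pi^p_2$\\
$0$&unbounded&$\NP$&$\NP$&$\NP$&$\coNEXP$\\
\hline
$1$&bounded&$\NP$&$\NP$&$\PSPACE$&$\PSPACE$\\
$1$&unbounded&$\NP$&$\NP$&$\PSPACE$&$\coNEXP$\\
\hline
$\ge2$&bounded&$\PSPACE$&$\NEXP$&$\NEXP$&$\NEXP$\\
$\ge2$&unbounded&$\PSPACE$&$\NEXP$&$\NEXP$&$\SigE$\\
\hline
\end{tabular}
\caption{The classification. The last two columns apply to unifiability as well.}\label{tab}
\end{table}

\begin{Thm}[{Je\v r\'abek \cite[Table~1]{II}}]\label{thm:main}
For every consistent clx logic, each problem in Table~\ref{tab} is complete, under logspace many-one reductions,
for the class shown. This holds both for single-conclusion and for multiple-conclusion rules, and in the last two
columns also for unifiability. In the column $O(1)$, the bound on the number of parameters may be any constant
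$c\ge2$, or $c\ge1$ if the branching is not~$1$.
\end{Thm}

The column for nonderivability is Theorem~\ref{thm:der}. The other entries are obtained as follows.
\begin{itemize}
\item $\SigE$: upper bound in Theorem~\ref{thm:general}, lower bound in Theorem~\ref{thm:clusters}.
\item $\NEXP$: upper bound in Theorem~\ref{thm:general}, lower bounds in Theorem~\ref{thm:few}.
\item $\coNEXP$: upper bound in Theorem~\ref{thm:linear}, lower bound in Theorem~\ref{thm:clusters}.
\item $\PSPACE$, $\Pi^p_2$ and $\NP$: upper bounds in Theorem~\ref{thm:linear}, lower bounds in
Theorem~\ref{thm:low}.
\end{itemize}

\section{Preliminaries}

We use standard modal terminology~\cite{cz}. A \emph{logic} is a normal extension of $\mathbf{K4}$. Atoms are
divided into \emph{variables} and \emph{parameters}, and substitutions fix the parameters. We put
$\bx\varphi=\varphi\land\Box\varphi$ and $\dm\varphi=\varphi\lor\Diamond\varphi$. Let $\two=\{0,1\}$, and let
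$\varphi^e$ be $\varphi$ for odd~$e$ and $\neg\varphi$ for even~$e$. For a finite set of atoms~$P$ and
$e\in\two^P$, put $P^e=\bigwedge_{p\in P}p^{e(p)}$.

A substitution $\sigma$ \emph{unifies} $\varphi$ in~$L$ if $\vdash_L\sigma(\varphi)$. A rule $\Gamma/\Delta$,
where $\Gamma$ and $\Delta$ are finite sets of formulas, is \emph{admissible} if every substitution that unifies
all of~$\Gamma$ unifies a member of~$\Delta$. It is \emph{derivable} if $\vdash_L\bx\bigwedge\Gamma\to\varphi$
for some $\varphi\in\Delta$. In a consistent logic, $\xi$ is unifiable iff $\xi/\bot$ is inadmissible.

\emph{All frames and models are finite and transitive.} Accessibility is written~$<$, and its reflexive
closure~$\le$. A point $w$ is \emph{above}~$u$ if $u\le w$, and \emph{strictly above}~$u$ if also $w\nleq u$. An
\emph{$L$-model} is a model based on an $L$-frame. We write $\sigma(M)$ for the model on the frame of~$M$ in
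which $\varphi$ holds at a point iff $\sigma(\varphi)$ holds there in~$M$. Applying several substitutions to a
model in succession has the effect of a single substitution.

\begin{Def}[{\cite[Def.~4.1]{I}}]
A rooted frame has \emph{type} $\tup{*,k,m}$ if its root cluster has $k$~points and $m$ immediate successor
clusters, and is reflexive ($*=\circ$) or irreflexive ($*=\bullet$, $k=1$). Let $T_L$ be the set of types of
rooted $L$-frames. The logic $L$ is \emph{clx} if it has the finite model property (fmp), and a rooted frame with
type in~$T_L$ is an $L$-frame whenever the part strictly above its root is an $L$-frame.

The \emph{cluster size} and the \emph{branching} of~$L$ are the suprema of $k$ and of~$m$ over~$T_L$. The logic
is \emph{linear} if its branching is at most~$1$.
\end{Def}

From now on, $L$ is a fixed consistent clx logic. The next lemma is known from~\cite[\S4]{I}.

\begin{Lem}\label{lem:types}
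If $\tup{*,k,m}\in T_L$, $1\le k'\le k$, and either $m'=m=0$ or $1\le m'\le m$, then $\tup{*,k',m'}\in T_L$.
Membership in $T_L$ is decidable in polynomial time.
\end{Lem}
\begin{proof}
Let $D$ be a final cluster of an $L$-frame. The frame of type $\tup{*,k,m}$ with $m$ disjoint copies of~$D$ above
its root cluster is an $L$-frame. Identifying copies of~$D$, and points of the root cluster, gives a p-morphic
image of type $\tup{*,k',m'}$. By Dickson's lemma there are finitely many minimal types outside~$T_L$ in the
order just described, so membership amounts to a fixed number of comparisons.
\end{proof}

In particular, $L$ has a one-point frame. If its branching is at least~$1$, we can put a new one-point root below
any rooted $L$-model and get an $L$-model. If $L$ is nonlinear, we can do the same below the disjoint union of
any two rooted $L$-models, and we call the result a \emph{join} of the two. We may choose the valuation at the
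new root, but not its reflexivity.

\subsection{Traces}

Fix a rule $\Gamma/\Delta$ of length $n\ge1$, with parameters~$P$ and variables~$V$. Let $B$ consist of
$\Gamma\cup\Delta$ and all $\psi$ such that $\Box\psi$ is a subformula of the rule, so that $|B|\le n$. The
\emph{trace} of a model is the set of formulas from~$B$ true at all its points. The trace of a point~$u$ is
$\{\psi\in B:u\vDash\bx\psi\}$. It is constant on clusters, and it increases as we go up.

For $a\in\two^{P\cup V}$ and $X\subseteq B$, let $\val(a,X)$ be the set of $\psi\in B$ that come out true when
atoms are evaluated by~$a$, and each outermost subformula $\Box\chi$ is declared true iff $\chi\in X$.

Consider a cluster of reflexivity~$*$ whose points realize the set of assignments $A\subseteq\two^{P\cup V}$. Let
$Y$ be the trace of the submodel strictly above it. This is the intersection of the traces of its immediate
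successors, the empty intersection being~$B$. By the truth definition, the trace $X$ of the cluster satisfies
\begin{equation}\label{eq:trace}
X=\begin{cases}
Y\cap\val(a,Y)&\text{if $*=\bullet$ and $A=\{a\}$,}\\
Y\cap\bigcap_{a\in A}\val(a,X)&\text{if $*=\circ$.}
\end{cases}
\end{equation}
Whether $\psi\in\val(a,X)$ depends only on the members of~$X$ shorter than~$\psi$. Hence \eqref{eq:trace} has a
unique solution, which we denote by $\tau_*(A,Y)$, and it is computable in time $\poly(n,|A|)$. Call $a$
\emph{neutral for~$X$} if $X\subseteq\val(a,X)$.

\begin{Lem}\label{lem:trace}\
\begin{enumerate}
\item $\tau_*(A,Y)=Y$ iff all members of $A$ are neutral for~$Y$.
\item If $\tau_\circ(A,Y)=X$, then all members of $A$ are neutral for~$X$, and adding to~$A$ further assignments
neutral for~$X$ does not change $\tau_\circ(A,Y)$.
\item $\tau_*(A,Y)=\tau_*(A',Y)$ for some $A'\subseteq A$ with $1\le|A'|\le n$. Likewise, a nonempty list of
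subsets of~$B$ has a nonempty sublist of length at most~$n$ with the same intersection.
\end{enumerate}
\end{Lem}
\begin{proof}
All of this follows from \eqref{eq:trace} and the uniqueness of its solution. In~(iii), keep one witness for each
formula that is excluded from the intersection.
\end{proof}

For a family $S$ of subsets of~$B$, an \emph{$S$-model} is an $L$-model all of whose points have traces in~$S$.
We say that $S$ \emph{refutes}~$\Delta$ if each $\varphi\in\Delta$ fails in some $S$-model.

\subsection{Complexity classes}

We assume the basic facts on alternation and on quantified Boolean formulas~\cite{ab}; in particular, alternating
polynomial time equals $\PSPACE$. The class $\SigE=\NEXP^{\NP}$ consists of the languages accepted in time
$2^{\poly(n)}$ by alternating machines that make existential choices followed by universal ones.

Our source of exponential hardness will be the sentences
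\begin{equation}\label{eq:Phi}
\Phi=\exists g\colon\two^m\to\two\;\;\forall f\colon\two^l\to\two^k\;\;\exists s,s'\in\two^l\;\;
\exists t\in\two^m\;\;\varphi\bigl(s,s',t,f(s),f(s'),g(t)\bigr),
\end{equation}
where $k,l,m$ are given in unary and $\varphi$ is a Boolean formula. The following is a variant of known results
on quantified Boolean functions (see~\cite{hklv} and \cite[\S2.1]{II}).

\begin{Lem}\label{lem:hard}
The truth of sentences~\eqref{eq:Phi} is $\SigE$-hard. It is $\coNEXP$-hard for sentences in which $g(t)$ does
not occur, and $\NEXP$-hard for sentences with $l=0$ and $k\ge2$.
\end{Lem}
\begin{proof}
Let $N$ be a nondeterministic one-tape machine that runs in time $2^{\poly(|w|)}$ on an input~$w$, with an
auxiliary bit string on a second track. Its runs fit in a square table whose cells are addressed by strings
$s\in\two^l$, giving the row and the column in binary, where $l=\poly(|w|)$. We present the auxiliary string as a
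function $g\colon\two^l\to\two$, ignoring the values outside the first row.

In each cell we record the tape symbol and, if the head is there, the state and the transition taken. We also
record the same data for its two horizontal neighbours. This takes $k=O(1)$ bits. As in the Cook--Levin theorem,
a table $f\colon\two^l\to\two^k$ is an accepting run iff it meets certain conditions on single cells and on pairs
of adjacent cells. Adjacency of addresses and the position of~$w$ in the first row are expressed by Boolean
formulas constructible in logspace. So we get from~$w$ a Boolean formula~$\psi$ such that
\[N\text{ accepts }\tup{w,g}\quad\text{iff}\quad\exists f\;\forall s,s'\;\psi\bigl(s,s',f(s),f(s'),g(s)\bigr).\]

A language in $\SigE$ has the form $\{w:N\text{ does not accept }\tup{w,g}\text{ for some }g\}$. For it, take
$m=l$ and let $\varphi$ be $t=s\land\neg\psi(s,s',f(s),f(s'),g(t))$. For $\coNEXP$, there is no auxiliary string,
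and we take $\varphi=\neg\psi$.

For $\NEXP$, there is again no auxiliary string, and we use $g$ to list the bits of the table:
$g(s,j)=f(s)_j$, with $j<k$ in binary. Then $N$ accepts~$w$ iff there is $g$ such that for every tuple
$\tup{s,s',a,a'}\in\two^{2l+2k}$ there is $t$ with
\[\psi(s,s',a,a')\lor\bigvee_{j<k}\Bigl(\bigl(t=\tup{s,j}\land g(t)\ne a_j\bigr)
   \lor\bigl(t=\tup{s',j}\land g(t)\ne a'_j\bigr)\Bigr).\]
A tuple of bits is a function on the one-element set~$\two^0$, so this is a sentence of the required form.
\end{proof}

In all reductions below, the abbreviations $\bx$ and $\dm$ are nested to bounded depth. The resulting formulas
thus have polynomial size, and they are constructible in logspace.

\section{Derivability}\label{sec:der}

We start with the search for countermodels, in a form that will also serve for admissibility.

\begin{Lem}\label{lem:refute}
Whether $S$ refutes $\Delta$ can be decided in space $\poly(n)$ with an oracle for~$S$, and hence in time
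$2^{\poly(n)}$ if $S$ is given as a table. If $L$ is linear and membership in~$S$ is in $\NP$, it can be decided
in~$\NP$.
\end{Lem}
\begin{proof}
Call $X$ \emph{realized} if it is the trace of a point in an $S$-model. We have to check that each
$\varphi\in\Delta$ is missing from some realized set. Now $X$ is realized iff $X\in S$ and
\[X=\tau_*(A,X_1\cap\dots\cap X_m)\]
for some $*$, $A$ and realized sets $X_i\supsetneq X$, where $|A|,m\le n$ and $\tup{*,|A|,m}\in T_L$.

Indeed, given such data, put a cluster realizing~$A$ below a disjoint union of rooted $S$-models with
traces~$X_i$. Conversely, in an $S$-model, take a cluster maximal among those of trace~$X$. Its immediate
successors have strictly larger traces, and we apply Lemmas \ref{lem:trace}(iii) and~\ref{lem:types}.

The algorithm guesses these data and universally checks each~$X_i$. The recursion has depth at most $n+1$, so it
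runs in alternating polynomial time. If $L$ is linear, then $m\le1$ and there are no universal choices.
\end{proof}

\begin{Thm}\label{thm:der}
Nonderivability is $\NP$-complete if $L$ is linear, and $\PSPACE$-complete otherwise.
\end{Thm}
\begin{proof}
By fmp, $\Gamma/\Delta$ is nonderivable iff $\{X\subseteq B:\Gamma\subseteq X\}$ refutes~$\Delta$, so
Lemma~\ref{lem:refute} gives the upper bounds. A Boolean formula $\varphi$ is satisfiable iff
$\nvdash_L\neg\varphi$, which gives $\NP$-hardness.

Let $L$ be nonlinear, and consider a quantified Boolean sentence
$Q_0a_0\dots Q_{d-1}a_{d-1}\,\varphi(\vec a)$. Call $a\in\two^i$ \emph{winning} if fixing the first $i$
quantified bits to~$a$ leaves a true sentence. Let $\odot_i$ be $\land$ if $Q_i=\forall$, and $\lor$ otherwise.
Define $\chi$ as
\[y_0\land\bx\bigl(y_d\to\varphi(\vec x)\bigr)\land\bigwedge_{i<d}
\bx\Bigl(y_i\to\dm(y_{i+1}\land\bx\neg x_i)\odot_i\dm(y_{i+1}\land\bx x_i)\Bigr).\]
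Suppose $u\vDash\chi$. By downward induction on~$i$, if a point above~$u$ satisfies
$y_i\land\bigwedge_{j<i}\bx x_j^{a_j}$, then $a\in\two^i$ is winning. For $i=0$, the sentence is true.

Conversely, if it is true, use joins to build a full binary tree whose nodes are the strings $a$ of length at
most~$d$. At~$a$, make $x_j$ true iff $j<|a|$ and $a_j=1$, and make $y_i$ true iff $|a|=i$ and $a$ is winning.
Then $\chi$ holds at the root. So the sentence is true iff $\nvdash_L\neg\chi$.
\end{proof}

\section{Upper bounds}

\subsection{Closed families}

A unifier has to supply values of the variables on any new root cluster, whatever the values of the parameters
there. We express this requirement in terms of traces.

\begin{Def}
A \emph{challenge} is a tuple $\tup{*,E,X_1,\dots,X_m}$, where $E\subseteq\two^P$, $X_i\subseteq B$, and
$\tup{*,|E|,m}\in T_L$. A \emph{response} to it is a function $v\colon E\to\two^V$, and the corresponding
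\emph{outcome} is
\[\tau_*\bigl(\{e\cup v(e):e\in E\},\,X_1\cap\dots\cap X_m\bigr).\]
A family $S$ of subsets of~$B$ is \emph{closed} if every challenge with $X_1,\dots,X_m\in S$ has an outcome
in~$S$.
\end{Def}

\begin{Lem}\label{lem:unifier}
If $S$ is closed, there is a substitution~$\sigma$ such that $\sigma(M)$ is an $S$-model for every $L$-model~$M$,
and $\sigma(M)=M$ for every $S$-model~$M$.
\end{Lem}
\begin{proof}
Call a point \emph{good} if all points above it have traces in~$S$, and \emph{bad} otherwise. The good points are
defined by the formula
\[\gamma=\bx\bigvee_{X\in S}\Bigl(\bigwedge_{\psi\in X}\bx\psi\land
   \bigwedge_{\psi\in B\smallsetminus X}\neg\bx\psi\Bigr).\]
For $v\colon\two^P\to\two^V$, let $\sigma_v$ fix the atoms outside~$V$, and for $x\in V$ put
\[\sigma_v(x)=(\gamma\land x)\lor\Bigl(\neg\gamma\land\bigvee_{e:\,v(e)(x)=1}P^e\Bigr).\]
Passing from $M$ to $\sigma_v(M)$ resets the variables to~$v(e)$ at each bad point with parameter assignment~$e$,
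and changes nothing at good points. As the good points form an upper set, they stay good and keep their traces.
In particular, $S$-models are unchanged.

A \emph{round} applies every $\sigma_v$ once, in a fixed order. We will show that $2n+2$ rounds leave no bad
point in any $L$-model, so that their composition is the desired~$\sigma$.

\begin{Cl}\label{cl:max}
A cluster $C$ that is maximal among the bad clusters at some moment is good after the next complete round.
\end{Cl}
\begin{proof}
The immediate successors of~$C$ are good, so their traces lie in~$S$ and no longer change. Together with the
reflexivity of~$C$ and the set of parameter assignments in~$C$, they form a challenge by Lemma~\ref{lem:types}.
Take a response with outcome in~$S$, and extend it to $v\colon\two^P\to\two^V$. If $C$ is still bad when
$\sigma_v$ is applied, its trace becomes this outcome, and it turns good.
\end{proof}

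For a bad point~$u$, let $Y(u)$ be the trace of the submodel formed by the good points above~$u$. This set can
only shrink with time, and $Y(u)\subseteq Y(w)$ whenever $u\le w$ are bad.

\begin{Cl}
If $|Y(u)|\le r$ for all bad~$u$, then two rounds later, $|Y(u)|<r$ for all bad~$u$.
\end{Cl}
\begin{proof}
Suppose that after two rounds $u$ is bad and $|Y(u)|=r$. Then $Y=Y(u)$ has not changed during these rounds, and
at every moment $Y(w)=Y$ for all bad $w\ge u$. Choose $v$ such that $e\cup v(e)$ is neutral for~$Y$ whenever
$e\in\two^P$ has any extension neutral for~$Y$.

Just after $\sigma_v$ is applied in the first round, take a maximal bad cluster $C$ above~$u$. The points
strictly above~$C$ are good, and they form a submodel of trace~$Y$. By Claim~\ref{cl:max}, at the end of the
second round $C$ is good, with some trace $X\in S$. We have $X\subseteq Y$. We also have $Y\subseteq X$, because
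$C$ is now among the good points above~$u$.

Thus $Y\in S$, and by Lemma~\ref{lem:trace}(i), every parameter assignment in~$C$ has an extension neutral
for~$Y$. But then $\sigma_v$ had already made all assignments in~$C$ neutral for~$Y$. This gave $C$ the
trace~$Y$, so $C$ was good when we chose it, a contradiction.
\end{proof}

Initially $|Y(u)|\le n$, so $n+1$ applications of the last claim finish the proof.
\end{proof}

\begin{Thm}\label{thm:crit}
The rule $\Gamma/\Delta$ is inadmissible iff some closed family of supersets of~$\Gamma$ refutes~$\Delta$.
\end{Thm}
\begin{proof}
Given such a family~$S$, take $\sigma$ from Lemma~\ref{lem:unifier}. For every $L$-model~$M$ we have
$\sigma(M)\vDash\Gamma$, so $\sigma$ unifies~$\Gamma$ by fmp. Each $\varphi\in\Delta$ fails in an $S$-model
$M=\sigma(M)$, so $\sigma$ does not unify it.

Conversely, let $\sigma$ unify $\Gamma$ but no member of~$\Delta$. Let $S$ be the family of traces of points in
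the models $\sigma(M)$, where $M$ ranges over $L$-models. Its members include~$\Gamma$, and it refutes~$\Delta$
by fmp. Given a challenge $\tup{*,E,X_1,\dots,X_m}$ with $X_i\in S$, choose rooted $L$-models $M_i$ such that
$\sigma(M_i)$ has trace~$X_i$. Below their disjoint union, put a cluster of reflexivity~$*$ that realizes each
$e\in E$ exactly once. The result is an $L$-model~$M$. The values of the variables on the root cluster of
$\sigma(M)$ form a response with outcome in~$S$.
\end{proof}

\subsection{Arbitrary branching}

By Lemmas \ref{lem:trace}(iii) and~\ref{lem:types}, closedness needs to be checked only for challenges with
$m\le n$, and we consider no others from now on. A challenge takes $2^{O(n)}$ bits to write down. It may have
doubly exponentially many responses, but we need not go through them.

\begin{Lem}\label{lem:outcomes}
The set of outcomes of a challenge is computable in time $2^{O(n^2)}$.
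\end{Lem}
\begin{proof}
If $*=\bullet$, try all the at most $2^n$ responses. Let $*=\circ$ and $Y=\bigcap_iX_i$. By
Lemma~\ref{lem:trace}(ii,\,iii), $X$ is an outcome iff the following two conditions hold:
\begin{itemize}
\item every $e\in E$ has an extension neutral for~$X$;
\item $X=\tau_\circ(A,Y)$ for a nonempty set $A$ of at most $n$ assignments that extend pairwise distinct members
of~$E$.
\end{itemize}
Both can be checked by exhaustive search.
\end{proof}

We say that \emph{challenges are small} if the cluster size of~$L$ is bounded, or if the number of parameters is
bounded by a constant. In this case $|E|=O(1)$. Challenges and responses then have polynomial length, and the
outcome of a response is computable in polynomial time.

\begin{Thm}\label{thm:general}
Inadmissibility is in $\SigE$. If challenges are small, it is in $\NEXP$.
\end{Thm}
\begin{proof}
Following Theorem~\ref{thm:crit}, guess a family $S$ of supersets of~$\Gamma$, and check by
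Lemma~\ref{lem:refute} that it refutes~$\Delta$. Then universally choose a challenge with $X_i\in S$, and check
by Lemma~\ref{lem:outcomes} that it has an outcome in~$S$. If challenges are small, there are only $2^{\poly(n)}$
of them, and we try them all deterministically.
\end{proof}

\subsection{Linear logics}

For linear logics there is no need to guess the family, as there is a largest candidate.

\begin{Thm}\label{thm:linear}
If $L$ is linear, inadmissibility is
\begin{enumerate}
\item in $\coNEXP$;
\item in $\PSPACE$ if challenges are small;
\item in $\Pi^p_2$ if $L$ has branching~$0$ and bounded cluster size;
\item in $\NP$ if $L$ has branching~$0$ and the number of parameters is bounded;
\item in $\NP$ if there are no parameters.
\end{enumerate}
\end{Thm}
\begin{proof}
All outcomes of a challenge $\tup{*,E,X}$ are subsets of~$X$. So we can define a family~$G$ by recursion
on~$|X|$: let $X\in G$ iff $\Gamma\subseteq X$ and every challenge $\tup{*,E,X}$ has an outcome that equals~$X$,
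or is a proper subset of~$X$ belonging to~$G$.

By induction on~$|X|$, every member $X$ of a closed family of supersets of~$\Gamma$ is in~$G$. Since all
challenges have $m\le1$, Theorem~\ref{thm:crit} shows that the rule is inadmissible iff
\begin{equation}\label{eq:G}
\text{every challenge $\tup{*,E}$ with $m=0$ has an outcome in $G$, and $G$ refutes $\Delta$.}
\end{equation}

(i): We claim that the rule is admissible iff there is a family $H$ such that \eqref{eq:G} fails with $H$ in
place of~$G$, and for every $X\notin H$ with $\Gamma\subseteq X\subseteq B$, some challenge $\tup{*,E,X}$ has no
outcome in $H\cup\{X\}$. If the rule is admissible, take $H=G$. Conversely, the last condition implies
$G\subseteq H$ by induction on~$|X|$, and \eqref{eq:G} is monotone in the family. We can guess $H$ and all the
required challenges, and verify them in exponential time by Lemmas \ref{lem:refute} and~\ref{lem:outcomes}.

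(ii): The definition of~$G$ is an alternating polynomial-time algorithm, with recursion depth at most $n+1$.
Hence \eqref{eq:G} can be tested in polynomial space by Lemma~\ref{lem:refute}.

(iii) and (iv): There are no challenges with $m=1$, so $G=\{X\subseteq B:\Gamma\subseteq X\}$. The second half
of~\eqref{eq:G} is in~$\NP$ by Lemma~\ref{lem:refute}. The first half is a $\Pi^p_2$ condition. In~(iv), its
universal quantifier ranges over $O(1)$ challenges, so it is in~$\NP$.

(v): Now $E$ is the one-element set $\two^\varnothing$, so there are at most two challenges $\tup{*,E,X}$ for
each~$X$. An outcome $X'$ of the reflexive one has a neutral assignment by Lemma~\ref{lem:trace}(ii). By
Lemma~\ref{lem:trace}(i), every challenge $\tup{*,E,X'}$ then has $X'$ as an outcome, so $X'\in G$ iff
$\Gamma\subseteq X'$. Thus we test $X\in G$ by guessing at most two responses and making at most one recursive
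call. This puts membership in~$G$ in~$\NP$, and the same follows for~\eqref{eq:G} by Lemma~\ref{lem:refute}.
\end{proof}

\section{Lower bounds}

\subsection{Exponential hierarchy}

Fix a sentence $\Phi$ as in~\eqref{eq:Phi}. The idea is to present $f$ to the unifier on a cluster. The unifier
has to answer with $s$, $s'$, $t$ and a value for~$g(t)$, and joins force its answers on different clusters to
come from one function~$g$.

Let $q$, $p_i$ ($i<l$) and $r_j$ ($j<k$) be formulas, to be specified later. Take tuples of variables
$\vec x,\vec x',\vec y$ of lengths $l,l,m$, and a variable~$z$, none of which occur in these formulas. Put
\[[\chi]=\dm(q\land\chi),\qquad K(\chi)=\neg\bigl([\chi]\land[\neg\chi]\bigr),\qquad
F(\vec\chi)=\Bigl\langle\bigl[r_j\land\textstyle\bigwedge_{i<l}(p_i\leftrightarrow\chi_i)\bigr]:j<k\Bigr\rangle.\]
Brackets act on tuples coordinatewise. The formula $K(\chi)$ says that all points above the current one that
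satisfy~$q$ agree on~$\chi$. Let $\xi_\Phi$ be the conjunction of
\begin{gather}
q\to\Bigl[\varphi\bigl([\vec x],[\vec x'],[\vec y],F([\vec x]),F([\vec x']),z\bigr)\Bigr],\label{eq:answer}\\
\bigwedge_{i<m}K([y_i])\to K(z).\label{eq:cons}
\end{gather}

Every formula $[\chi]$ is constant on clusters. A cluster \emph{codes} the function $f\colon\two^l\to\two^k$ for
which $f(s)$ is the value of $F(s)$ on the cluster, the bits of $s$ being read as constants $\bot,\top$.

Let $C$ be \emph{$q$-maximal}, that is, maximal among the clusters containing a point that satisfies~$q$. On~$C$,
the formula $[\chi]$ says that $q\land\chi$ holds somewhere in~$C$. Consequently, if $C$ codes~$f$, and
$[\vec x],[\vec x'],[\vec y]$ have values $s,s',t$ on~$C$, then the formula inside the outer brackets
of~\eqref{eq:answer} has at $u\in C$ the value
\begin{equation}\label{eq:value}
\varphi\bigl(s,s',t,f(s),f(s'),b\bigr),\qquad\text{where $b$ is the value of $z$ at $u$.}
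\end{equation}

\begin{Lem}\label{lem:true}
If $\Phi$ is true, then $\xi_\Phi$ has a unifier that moves only $\vec x,\vec x',\vec y,z$.
\end{Lem}
\begin{proof}
Fix a witness~$g$, and witnesses $s_f,s'_f,t_f$ for each~$f$. Choose
$\sigma(\vec x),\sigma(\vec x'),\sigma(\vec y)$ to be Boolean combinations of the entries of the tuples $F(s)$,
$s\in\two^l$, that take the values $s_f,s'_f,t_f$ on every cluster coding~$f$. Let $\sigma(z)$ be a Boolean
combination of the formulas $\sigma([y_i])$ that computes~$g$ from them.

Consider $\sigma(M)$ for any model~$M$. The value of~$z$ is a function of the value of~$[\vec y]$, so
\eqref{eq:cons} holds everywhere. Above any point satisfying~$q$ there is a $q$-maximal cluster. If this cluster
codes~$f$, then $[\vec x],[\vec x'],[\vec y],z$ have on it the values $s_f,s'_f,t_f,g(t_f)$. So \eqref{eq:value}
is true, and \eqref{eq:answer} holds. By fmp, $\sigma$ is a unifier.
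\end{proof}

\begin{Lem}\label{lem:false}
Let $\sigma$ unify $\xi_\Phi$. Then $\Phi$ is true, provided there are rooted $L$-models $M_f$, for all
$f\colon\two^l\to\two^k$, with the following properties.
\begin{enumerate}
\item In $\sigma(M_f)$, the formula $q$ holds exactly on the root cluster, and this cluster codes~$f$.
\item If $g(t)$ occurs in~$\Phi$, then for all $f\ne f'$, the models $M_f$ and $M_{f'}$ have a join~$M$ such that
$q$ fails at the root of $\sigma(M)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $s_f,s'_f,t_f$ be the values of $[\vec x],[\vec x'],[\vec y]$ on the root cluster of $\sigma(M_f)$. By
\eqref{eq:answer} and~\eqref{eq:value}, $z$ takes somewhere on this cluster a value $b_f$ such that
$\varphi(s_f,s'_f,t_f,f(s_f),f(s'_f),b_f)$ is true. If $g(t)$ does not occur in~$\Phi$, we are done.

Otherwise, suppose that $f\ne f'$ and $t_f=t_{f'}$, and take the join~$M$ from~(ii). In $\sigma(M)$, the formula
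$q$ holds just on the two old root clusters, and these agree on~$[\vec y]$. So \eqref{eq:cons} at the new root
gives $b_f=b_{f'}$. Hence there is a function $g$ with $g(t_f)=b_f$ for all~$f$, and it witnesses~$\Phi$.
\end{proof}

\begin{Thm}\label{thm:clusters}
If $L$ has unbounded cluster size, unifiability is $\coNEXP$-hard. If $L$ is moreover nonlinear, it is
$\SigE$-hard.
\end{Thm}
\begin{proof}
Let $q,p_i,r_j$ be distinct parameters. By Lemma~\ref{lem:types}, there is a rooted $L$-frame whose root cluster
has $2^l$ points, which we index by $s\in\two^l$. To define $M_f$, make $q$ true at the point~$s$, and give
$\vec p$ and $\vec r$ the values $s$ and~$f(s)$ there. Make $q$ false at all other points, and at the new roots
of joins. By Lemmas \ref{lem:true} and~\ref{lem:false}, $\xi_\Phi$ is unifiable iff $\Phi$ is true, as long as
$L$ is nonlinear or $g(t)$ does not occur in~$\Phi$. Apply Lemma~\ref{lem:hard}.
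\end{proof}

\subsection{$\NEXP$ with one parameter or none}

In this subsection $L$ is nonlinear, $l=0$ and $k\ge2$. Thus $f$ is just a string in~$\two^k$. We will code it by
which of $2k$ formulas $\lambda_0,\dots,\lambda_{2k-1}$ hold somewhere above a point. Accordingly, we form
$\xi_\Phi$ using
\[r_j=\dm\lambda_{2j+1},\qquad
q=\bigwedge_{j<k}\bigl(\dm\lambda_{2j}\leftrightarrow\neg\dm\lambda_{2j+1}\bigr).\]

\begin{Def}
A \emph{palette} for a substitution~$\sigma$ is a list of rooted $L$-models $N_0,\dots,N_{2k-1}$ with the
following property. In any model built from copies of them by repeated joins, $\sigma(\dm\lambda_i)$ holds at~$u$
iff the root of one of these copies of~$N_i$ is above~$u$.
\end{Def}

\begin{Lem}\label{lem:palette}
If some unifier $\sigma$ of $\xi_\Phi$ has a palette, then $\Phi$ is true.
\end{Lem}
\begin{proof}
Build $M_f$ by joining the $k$ models $N_{2j+f_j}$, $j<k$, one after another. A point satisfies $\sigma(q)$ iff
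all $k$ of their roots are above it, that is, iff it is the root of~$M_f$. There $\sigma(r_j)$ has the
value~$f_j$, so the root of $\sigma(M_f)$ codes~$f$. If $f_j\ne f'_j$, the root of a join of $M_f$ and $M_{f'}$
satisfies both $\sigma(\dm\lambda_{2j})$ and $\sigma(\dm\lambda_{2j+1})$, so it falsifies $\sigma(q)$. Apply
Lemma~\ref{lem:false}.
\end{proof}

To get a palette from one parameter~$p$, we count its alternations along chains. For $e\in\two$, put
\[\delta^e_0=\bx p^e,\qquad\delta^e_{i+1}=p^{e+i+1}\land\Diamond\delta^e_i,\qquad
\theta^e_i=\dm\delta^e_i\land\neg\dm\delta^e_{i+1}.\]
These formulas have size $O(i+1)$. The \emph{height} $h_e(u)$ is the supremum of the $i$ such that
$u\vDash\dm\delta^e_i$, or $-1$ if there are none. Heights can only increase as we go down. Since
$\delta^e_{i+1}$ implies $\Diamond\delta^e_i$, the formula $\theta^e_i$ says that $h_e=i$.

In any clx logic of branching at least~$1$, there is an $L$-model $H^e_i$ that is a chain $w_i<\dots<w_0$ of
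$i+1$ one-point clusters, with $w_j\vDash p^{e+j}$. In this model,
\begin{equation}\label{eq:chain}
h_e(w_j)=j,\qquad h_{1-e}(w_j)=-1.
\end{equation}
Indeed, $w_j\vDash\delta^e_j$, there are too few points above $w_j$ for a longer alternating chain, and
$\delta^{1-e}_0$ holds nowhere.

\begin{Thm}\label{thm:few}
If $L$ is nonlinear, the following problems are $\NEXP$-hard:
\begin{enumerate}
\item unifiability with one parameter;
\item inadmissibility of single-conclusion rules without parameters.
\end{enumerate}
\end{Thm}
\begin{proof}
We reduce from the last case of Lemma~\ref{lem:hard}.

(i): Put $\lambda_i=\theta^0_i\land\theta^1_{2k-1-i}$. These formulas are fixed by all substitutions. By Lemmas
\ref{lem:true} and~\ref{lem:palette}, it is enough to find a palette.

The roots of $H^0_i$ and $H^1_{2k-1-i}$ both satisfy~$p^i$. Let $N_i$ be their join, with $p^i$ true at the new
root as well. The formulas $\delta^0_{i+1}$ and $\delta^1_{2k-i}$ fail in the two chains by~\eqref{eq:chain}, and
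they fail at the new root because they imply $p^{i+1}$. So the root has heights $h_0=i$ and $h_1=2k-1-i$, and it
satisfies~$\lambda_i$.

Now let $u\vDash\lambda_i$ in a repeated join of copies of $N_0,\dots,N_{2k-1}$. By~\eqref{eq:chain}, $u$ is not
in any of the chains. Hence the root of a copy of some $N_j$ is above~$u$. Comparing heights gives $i\ge j$ and
$2k-1-i\ge2k-1-j$, so $i=j$. Thus the models $N_i$ form a palette.

(ii): Take new variables $c_0,\dots,c_{2k-1}$, and put
\[\lambda_i=\bx\Bigl(c_i\land\bigwedge_{j\ne i}\neg c_j\Bigr),\qquad\zeta=\bigvee_{i<2k}\bx\neg\lambda_i.\]
We claim that $\Phi$ is true iff $\xi_\Phi/\zeta$ is inadmissible.

If $\Phi$ is true, the unifier from Lemma~\ref{lem:true} fixes~$\zeta$. This formula is not a theorem: it fails
at the root of a repeated join of $2k$ one-point models, the $i$th of which makes only $c_i$ true.

Conversely, let $\sigma$ unify $\xi_\Phi$ but not~$\zeta$. By fmp, each $\sigma(\lambda_i)$ holds somewhere in an
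$L$-model. It persists upwards, so it holds on a final cluster~$N_i$ of that model. In a repeated join of copies
of these clusters, $\sigma(\dm\lambda_i)$ holds at~$u$ iff some final cluster above~$u$ satisfies
$\sigma(\lambda_i)$. Since the $\lambda_i$ are pairwise contradictory, such final clusters are exactly the copies
of~$N_i$. So we have a palette, and $\Phi$ is true by Lemma~\ref{lem:palette}.
\end{proof}

\subsection{$\PSPACE$ and the polynomial hierarchy}

The first part of the next theorem is the usual argument for Boolean unification~\cite{baa}. The second is a
shortened form of the reduction in \cite[\S5.3]{II}.

\begin{Thm}\label{thm:low}\
\begin{enumerate}
\item Unifiability is $\Pi^p_2$-hard, and it is $\NP$-hard without parameters.
\item If $L$ has branching at least~$1$, unifiability with two parameters is $\PSPACE$-hard.
\end{enumerate}
\end{Thm}
\begin{proof}
(i): For Boolean~$\varphi$, the sentence $\forall\vec a\,\exists\vec b\,\varphi(\vec a,\vec b)$ is true iff
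$\varphi(\vec p,\vec x)$ is unifiable, where $\vec p$ are parameters and $\vec x$ are variables. Skolem
functions, written as Boolean formulas, give a unifier. Evaluating a unifier in one-point $L$-models gives Skolem
functions. For $\NP$-hardness, let $\vec a$ be empty.

(ii): Consider a sentence
$\forall a_0\,\exists b_0\dots\forall a_{d-1}\,\exists b_{d-1}\,\varphi(\vec a,\vec b)$. Take a second
parameter~$r$ and a variable~$x$. Put $\theta_i=\theta^0_i$, $\alpha_i=\dm(\theta_i\land r)$ and
$\beta_i=\dm(\theta_i\land x)$, and let $\xi$ be
\[\bigwedge_{i<d}\dm\theta_i\land\bigwedge_{j\le i<d}\bigl(\alpha_j\to\bx(\theta_i\to\alpha_j)\bigr)
\;\to\;\varphi(\vec\alpha,\vec\beta).\]

If the sentence has Skolem functions $g_i(a_0,\dots,a_i)$, write them as Boolean formulas, and put
\[\sigma(x)=\bigvee_{i<d}\bigl(\theta_i\land g_i(\alpha_0,\dots,\alpha_i)\bigr).\]
Let $u$ satisfy the premise of~$\xi$, and let $\vec a$ be the value of $\vec\alpha$ at~$u$. For each~$i$ there
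are points above~$u$ satisfying~$\theta_i$, and at all of them $\alpha_j$ has the value $a_j$ for $j\le i$. This
follows from the premise if $a_j=1$, and from upward persistence of $\neg\alpha_j$ if $a_j=0$. As the $\theta_i$
are pairwise contradictory, $\sigma(\beta_i)$ has the value $g_i(a_0,\dots,a_i)$ at~$u$. Hence $\sigma(\xi)$
holds at~$u$, and $\sigma$ is a unifier by fmp.

Conversely, let $\sigma$ unify~$\xi$. Given $\vec a\in\two^d$, take the chain $H^0_{d-1}$, give $r$ the value
$a_i$ at~$w_i$, and make all atoms other than $p,r$ false. By~\eqref{eq:chain}, $\theta_i$ holds exactly
at~$w_i$, so the root satisfies the premise of~$\xi$. Therefore $\varphi(\vec a,\vec b)$ is true, where $b_i$ is
the value of $\sigma(x)$ at~$w_i$. This value depends only on $a_0,\dots,a_i$, so we have obtained Skolem
functions.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

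The proof uses only fmp and the possibility of adding a root cluster of any permitted type, and it takes place
entirely in finite models. It also displays the source of each quantifier in Table~\ref{tab}. The exponential
existential quantifier chooses a closed family, and it disappears when linearity provides a largest one. The
exponential universal quantifier chooses the set~$E$ in a challenge, and it disappears when clusters or
parameters are bounded. In the lower bounds, the same two roles are played by the functions $g$ and~$f$
of~\eqref{eq:Phi}.

Our argument does not settle the complexity of parameter-free \emph{unifiability} in all nonlinear clx logics,
which is left open in~\cite{II}. Without parameters, it is the conclusion of the rule that supplies the palette in
Theorem~\ref{thm:few}.

\end{document}
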